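\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\def\div{\operatorname{div}}
\def\R{\mathbb{R}}
\def\II{\mathrm{II}}

\title{Accelerating Warp Bubbles with the Dominant Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth, geodesically complete warp bubbles which satisfy the dominant and strong energy conditions, are exactly Minkowskian outside a thin tube, and accelerate along a prescribed subluminal trajectory.
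They contain closed timelike curves, and we prove that this cannot be avoided.
We also show, with no ansatz for the metric, that a complete bubble which outruns light on its trip violates the null energy condition.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Alcubierre} M.~Alcubierre found a metric which carries a flat region, together with a freely falling passenger, through Minkowski space along an arbitrary trajectory.
The wall of this bubble contains negative energy at every nonzero speed \cite{LoboVisser}, and in 1999 C.~Van Den Broeck asked whether a subluminal warp drive can do without it \cite[Section 6]{Broeck}.
The positive energy models proposed since then are massive shells which either move at constant velocity \cite{BM, Fuchs} or are propelled by radiation \cite{Le}.
Whether such a drive can accelerate without ejecting energy is singled out in \cite[Section 5.3]{Fuchs} as a key open question.
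In this paper we settle both questions for bubbles which, like Alcubierre's, leave the surrounding space flat.

Let $\eta=-dt^2+|dx|^2$. For a trajectory $z:\R\to\R^3$ and $R>0$ we set
\begin{align*}
T_R(z)=\{(t,x)\in\R^4:|x-z(t)|\le R\}.
\end{align*}
A \emph{warp bubble in $T_R(z)$} is a smooth, non-flat Lorentzian metric on $\R^4$ which equals $\eta$ outside $T_R(z)$.

\begin{theorem}\label{T:intro}
Let $z$ be smooth with $|\dot z|<1$, and suppose $\ddot z$ has compact support.
Then for every $R>0$ there is a warp bubble $g$ in $T_R(z)$ such that
\begin{enumerate}
\item $g$ satisfies the dominant and the strong energy condition everywhere,
\item $g$ is flat near the world line $t\mapsto(t,z(t))$, and this world line is a geodesic of $g$,
\item $g$ is geodesically complete.
\end{enumerate}
\end{theorem}

Here, with $G$ denoting the Einstein tensor, the dominant energy condition (DEC) means $G(X,X')\ge0$ for all future causal $X,X'$, and the strong energy condition (SEC) means $\Ric(X,X)\ge0$ for all causal $X$.
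Each of them implies the null energy condition (NEC), i.e. $\Ric(X,X)\ge0$ for all null $X$.

Thus the bubble can start from rest, follow any route and stop again.
It emits nothing, and the passenger feels no acceleration.
The price is that its wall contains closed timelike curves.
This is also why the rigidity part of the positive mass theorem \cite{SY, Witten} does not apply.

\subsection{Statement of results}

The construction is local and works in any background.

\begin{theorem}\label{T:general}
Let $(M^4,\bar g)$ be a spacetime, let $\gamma:I\to M$ be a smooth, properly embedded timelike curve defined on an open interval, and let $\mathcal U$ be a neighborhood of $\gamma$.
Then there is a smooth, time oriented Lorentzian metric $g$ on $M$ such that
\begin{enumerate}
\item $g=\bar g$ outside $\mathcal U$,
\item $g$ is flat near $\gamma$, and $\gamma$ is a geodesic of $g$ with unchanged proper time,
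\item $g$ satisfies the DEC if $\bar g$ does, and $g$ satisfies the SEC if $\bar g$ does.
\end{enumerate}
\end{theorem}

By the theorem of J.~Ehlers and R.~Geroch \cite{EG}, small bodies obeying the DEC move on geodesics, provided the metric stays $C^1$-close to the background.
Theorem \ref{T:general} shows that this proviso cannot be replaced by exact agreement with the background outside the body.

The next two results show that neither the speed limit nor the closed timelike curves are artifacts of our construction.

\begin{theorem}\label{T:superluminal}
Let $z$ be continuous with $\limsup_{|t|\to\infty}|z(t)|/|t|<1$, and suppose that
\begin{align}\label{eq:outrun}
|z(t_1)-z(t_0)|>t_1-t_0+2R\qquad\text{for some }t_0<t_1.
\end{align}
Then every warp bubble in $T_R(z)$ which is either null geodesically complete or globally hyperbolic violates the NEC.
\end{theorem}

Condition \eqref{eq:outrun} says that the bubble gains more than its own diameter on a light signal.

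\begin{theorem}\label{T:chronology}
Let $z$ be smooth with $\sup|\dot z|<1$.
Then every null geodesically complete warp bubble in $T_R(z)$ which satisfies the NEC contains a closed timelike curve.
\end{theorem}

Consider now a smooth trip which begins and ends at rest.
If its top speed is less than $1$, it is made by arbitrarily small complete bubbles satisfying the DEC and the SEC.
If its top speed is greater than $1$, small complete bubbles cannot even satisfy the NEC.
We do not treat top speed exactly $1$, nor drives whose field only decays at infinity.
As is customary for warp drives, the stress-energy tensor is defined by the Einstein equations, and we do not derive it from a matter model.

The existence results rest on the following pointwise inequality, in which all operators and norms are Euclidean.

\begin{proposition}\label{P:curvature}
Let $H>0$ be a function and $\theta$ a $1$-form on $\R^3$, and let $B=\curl\theta$. Set
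\begin{align}\label{eq:g0}
g_0=-H^{-1}(dt+\theta)^2+H|dx|^2,\qquad
\mathcal Q=-\Delta H+\frac{(|B|-|\nabla H|)^2}{2H}-|\curl B|.
\end{align}
Let $X,X'$ be causal vectors with $g_0(X,e_0)=g_0(X',e_0)=-1$, where $e_0=H^{1/2}\partial_t$.
Wherever $\mathcal Q\ge0$, we have
\begin{align*}
G(X,X')\ge\frac{\mathcal Q}{H^2},\qquad\Ric(X,X)\ge\frac{\mathcal Q}{2H^2}.
\end{align*}
\end{proposition}

\subsection{Organization of the paper}
Section \ref{S:motivation} reviews earlier work and explains the construction.
In Section \ref{S:wall} we prove Proposition \ref{P:curvature} and build a stationary wall.
In Section \ref{S:moving} we move this wall along a timelike curve, which gives Theorems \ref{T:general} and \ref{T:intro}.
Theorems \ref{T:superluminal} and \ref{T:chronology} are proven in Section \ref{S:rigidity}, which can be read independently.

\section{Motivating the construction}\label{S:motivation}

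\subsection{Earlier warp drives}

The metrics of M.~Alcubierre and J.~Nat\'ario \cite{Alcubierre, Natario} have flat time slices and unit lapse.
Superluminal drives of this form with positive energy were proposed in \cite{Lentz, FH}, but J.~Santiago, S.~Schuster and M.~Visser showed that generic drives in this class violate the NEC \cite{SSV}.
We refer to H.~Barzegar, T.~Buchert and Q.~Vigneron \cite{BBV} for a recent survey with further no-go results.
Without an ansatz, K.~Olum \cite{Olum} ruled out superluminal travel assuming the generic condition and the existence of a fastest path, and S.~Gao and R.~Wald \cite{GW} proved time delay theorems under the null generic condition.
The generic condition fails in a flat exterior, and fastest paths need not exist when there are closed timelike curves.
Theorem \ref{T:superluminal} requires neither.

For subluminal drives, A.~Bobrick and G.~Martire \cite{BM} showed that a stationary, spherically symmetric bubble with flat exterior needs negative energy.
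They proposed shells with Schwarzschild exterior instead, and argued that every warp drive needs propulsion.
J.~Fuchs et al.\ \cite{Fuchs} gave a numerical shell of constant velocity.
The closest result to Theorem \ref{T:intro} is due to A.~Le \cite{Le}, who joins a flat cavity to a photon rocket along a thin shell obeying the DEC.
That spacetime is stably causal, and the shell accelerates by radiating away part of its mass.

\subsection{Twist as a source of positive energy}

A body of zero total mass can accelerate without violating the conservation of momentum, as in H.~Bondi's pair of opposite masses \cite{Bondi}.
We therefore look for a shell with positive energy density and no exterior field.

For $\theta=0$ the inequality $\mathcal Q\ge0$ says that $H$ is superharmonic, so $H-1$ cannot be nonzero with compact support.
However, the twist $B$ enters $\mathcal Q$ quadratically with a good sign, and only linearly with a bad sign.
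This effect is known from the rotating universes of K.~G\"odel \cite{Godel} and of M.~Som and A.~Raychaudhuri \cite{SR}.
M.~Nardmann \cite{Nardmann} turned it into a general method for producing the DEC and the SEC on a given compact subset of a Lorentzian manifold.
The difficulty in our setting is to switch the twist off again, since the linear term dominates once $B$ is small.

We do this by taking $B$ to be a curl-free multipole field of high order on both sides of a thin layer.
Such a field costs nothing in $\mathcal Q$, and it drops from exponentially large to exponentially small over a short distance.
What remains can be cut off in the region where $H$ is strictly superharmonic.

\subsection{Why two profile functions are needed}

The obvious choice is $\theta=f\star dY$, with $f$ radial and $Y$ a spherical harmonic.
But $f$ has a positive maximum, and on that sphere $B=0$ and $\curl B\ne0$ at the zeros of $Y$.
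At these points a large amplitude makes $\mathcal Q$ negative.
We remove the zeros of $B$ by adding a toroidal component with a second profile $k$.
The two components are pointwise orthogonal, so no cross terms appear in $|B|^2$.

\section{Construction of the wall}\label{S:wall}

\subsection{The curvature inequality}

Metrics of the form \eqref{eq:g0} are familiar from the electrovacuum solutions of W.~Israel, G.~Wilson and Z.~Perj\'es \cite{IW, Perjes}.
Accordingly, we split off a Maxwell stress tensor.

\begin{proof}[Proof of Proposition \ref{P:curvature}]
Consider a stationary metric $-N^2(dt+\theta)^2+\sigma$, and let $\Omega=d\theta$.
In the frame given by $e_0=N^{-1}\partial_t$ and the horizontal lifts $e_i$ of a $\sigma$-orthonormal frame, the standard formulas read
\begin{align*}
\Ric_{00}&=\frac{\Delta_\sigma N}{N}+\frac{N^2}4\Omega_{ij}\Omega^{ij},\qquad
\Ric_{0i}=\frac1{2N^2}\nabla^j(N^3\Omega_{ji}),\\
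\Ric_{ij}&=\Ric^\sigma_{ij}-\frac{\nabla_i\nabla_jN}{N}+\frac{N^2}2\Omega_{ik}\Omega_j{}^k,
\end{align*}
cf. \cite[Chapter 18]{Exact}.
We insert $N=H^{-1/2}$ and $\sigma=H|dx|^2$, and introduce the Euclidean quantities
\begin{align*}
\alpha=-\frac{\nabla H}{2H},\quad\beta=\frac B{2H},\quad
\rho=-\frac{\Delta H}{2H}+|\alpha|^2+|\beta|^2,\quad
j=\frac{\curl B}{2H}+2\alpha\times\beta.
\end{align*}
The result is
\begin{align*}
H\Ric_{00}=\mathcal M_{00}+\rho,\qquad
H\Ric_{0i}=\mathcal M_{0i}-j_i,\qquad
H\Ric_{ik}=\mathcal M_{ik}+\rho\,\delta_{ik},
\end{align*}
where
\begin{align*}
\mathcal M_{00}=|\alpha|^2+|\beta|^2,\quad
\mathcal M_{0i}=-2(\alpha\times\beta)_i,\quad
\mathcal M_{ik}=(|\alpha|^2+|\beta|^2)\delta_{ik}-2\alpha_i\alpha_k-2\beta_i\beta_k.
\end{align*}
Algebraically, $\mathcal M$ is a positive multiple of the Maxwell stress tensor with electric field $\alpha$ and magnetic field $\beta$.
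In particular, it is trace-free and $\mathcal M(X,X')\ge0$.
Writing $X=e_0+w^ie_i$ and $X'=e_0+w'^ie_i$ with $|w|,|w'|\le1$, we obtain
\begin{align*}
H\,G(X,X')&=\mathcal M(X,X')+2\rho-\langle j,w+w'\rangle\ge2(\rho-|j|),\\
H\Ric(X,X)&=\mathcal M(X,X)+\rho(1+|w|^2)-2\langle j,w\rangle\ge(1+|w|^2)(\rho-|j|).
\end{align*}
Since $|\alpha\times\beta|\le|\alpha||\beta|$, we have $\rho-|j|\ge\mathcal Q/(2H)$, and both inequalities follow.
\end{proof}

\subsection{A stationary bubble}

We fix $0<d\le\frac1{25}$, write $s=\log|x|$, and call $\mathcal W=\{|s|<6d\}$ the \emph{wall}.
Note that $\mathcal W\subset\{|x|<2\}$.
For a function or tensor $h$, we denote by $|h|_2$ the pointwise sum of the absolute values of its components and of their partial derivatives of order at most two, in the coordinates $(t,x)$.

\begin{proposition}\label{P:wall}
There are smooth $H>0$ and $\theta$ on $\R^3$ with the following properties, where $h=g_0-\eta$.
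\begin{enumerate}
\item $\theta=0$ for $|s|\ge4d$, and $H=1$ for $|s|\ge6d$.
\item $\mathcal Q>0$ on $\mathcal W$.
\item $\mathcal Q\ge c|h|_2$ on $\{4d\le|s|<6d\}$ for some $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi=6d-|s|$. We set $H=1$ for $|s|\ge6d$ and
\begin{align}\label{eq:H}
H=1-e^{-1/\xi}\qquad\text{for }d\le|s|<6d,
\end{align}
and extend $H$ to a smooth positive function on $\R^3$.
Profiles of this kind are common in scalar curvature deformations, see for instance \cite{BMN}.
On radial functions $\Delta=e^{-2s}(\partial_s^2+\partial_s)$.
For $d\le|s|<6d$ we have $\xi\le\frac15$, and therefore
\begin{align}\label{eq:super}
-\Delta H\ge e^{-2s}\xi^{-4}(1-2\xi-\xi^2)e^{-1/\xi}\ge\tfrac12e^{-2s}\xi^{-4}e^{-1/\xi}.
\end{align}
Where in addition $\theta$ vanishes, $\mathcal Q\ge-\Delta H$ and $|h|_2\le C\xi^{-4}e^{-1/\xi}$.
Hence (3) will follow from (1).

To define $\theta$, let $\ell$ be a large even integer, let $L=\ell(\ell+1)$, and let $Y=P_\ell(\cos\vartheta)$ be the zonal harmonic on $S^2$.
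By Legendre's equation,
\begin{align*}
\partial_\vartheta\left(Y^2+L^{-1}|dY|^2\right)=-2L^{-1}\cot\vartheta\,|dY|^2.
\end{align*}
So the quantity in brackets is largest at the poles, where it equals $1$, and smallest on the equator, where $|Y|=2^{-\ell}\binom\ell{\ell/2}\ge\frac1{\ell+1}$.
This gives
\begin{align}\label{eq:Y}
|Y|\le1,\qquad|dY|\le\ell+1,\qquad Y^2+|dY|^2\ge(\ell+1)^{-2}.
\end{align}
Next, we fix smooth functions $p,\zeta,\kappa$ of $s$, independent of $\ell$, such that
\begin{itemize}
\item $p=|s|$ for $|s|\ge d/2$, and $0\le p\le d/2$ otherwise,
\item $\zeta=1$ for $|s|\le3d$, and $\zeta$ is supported in $\{|s|<4d\}$,
\item $\kappa=1$ for $|s|\le d/2$, and $\kappa$ is supported in $\{|s|<d\}$.
\end{itemize}
With $\star$ the Hodge star of $S^2$, we define
\begin{align*}
A_\ell=e^{(\ell+\frac12)(2d-p)},\qquad f=\zeta e^{s/2}A_\ell,\qquad k=\kappa f,\qquad\theta=f\star dY+kY\,ds.
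\end{align*}
The Euclidean metric is $e^{2s}(ds^2+g_{S^2})$, and $d\star dY=-LY\,\mathrm{vol}_{S^2}$.
We compute
\begin{align}
B^\flat&=-e^{-s}\left(f'dY+k\star dY+LfY\,ds\right),\nonumber\\
|B|^2&=e^{-4s}\left((f'^2+k^2)|dY|^2+L^2f^2Y^2\right),\label{eq:B}\\
dB^\flat&=-e^{-s}\left((f''-f'-Lf)\,ds\wedge dY+(k'-k)\,ds\wedge\star dY-LkY\,\mathrm{vol}_{S^2}\right).\label{eq:curlB}
\end{align}
In particular $|\curl B|\le C\ell^3A_\ell$ by \eqref{eq:Y}.
Here and below $c,C>0$ do not depend on $\ell$.
We now check (2) in the three remaining regions.

For $|s|\le d$ we have $A_\ell\ge e^{\ell d}$.
Moreover $f'^2+k^2\ge f^2$, because $k=f$ for $|s|\le d/2$ and $|f'|\ge\ell f$ for $d/2\le|s|\le d$.
Thus $|B|\ge cA_\ell/\ell$ by \eqref{eq:Y} and \eqref{eq:B}, and for large $\ell$
\begin{align*}
\mathcal Q\ge c\,\ell^{-2}A_\ell^2-C\ell^3A_\ell-C>0.
\end{align*}

For $d\le|s|\le3d$ we have $k=0$, and $f$ is a multiple of $e^{-\ell s}$ or of $e^{(\ell+1)s}$.
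Both solve $f''-f'=Lf$.
So $\curl B=0$ by \eqref{eq:curlB}, and $\mathcal Q\ge-\Delta H>0$.

For $3d\le|s|\le4d$ we have $A_\ell\le e^{-\ell d}$.
By \eqref{eq:super}, $\mathcal Q\ge c-C\ell^3e^{-\ell d}>0$ for large $\ell$.
\end{proof}

\begin{remark}
Consider a circle of latitude in $\{s=0\}$ on which $Y=0$.
By \eqref{eq:Y}, its Euclidean unit tangent $Z$ satisfies $|\theta(Z)|\ge e^{\ell d}/(\ell+1)$.
For large $\ell$ this exceeds $H$, so the circle is a closed timelike curve of $g_0$.
\end{remark}

\section{Moving the bubble}\label{S:moving}

From now on $g_0=\eta+h$ is the metric from Proposition \ref{P:wall}, and all constants may depend on it.

\subsection{Perturbing the wall}

The energy conditions degenerate at the two edges of the wall, so they are not preserved by arbitrary small perturbations.
However, the errors caused by a change of background are proportional to $|h|_2$, and they can be absorbed using part (3) of Proposition \ref{P:wall}.
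We say that the DEC or the SEC holds \emph{strictly} if its defining inequality is strict for all nonzero future causal vectors.

\begin{lemma}\label{L:perturb}
There is $\delta>0$ with the following property.
Let $\hat g$ be a metric and $\lambda$ a function, defined near a point of $\R\times\mathcal W$, with $|\hat g-\eta|_2+|\lambda-1|_2\le\delta$ at this point.
Then, at this point, $g=\hat g+\lambda h$ is Lorentzian, $\partial_t$ is timelike, and the following holds.
\begin{enumerate}
\item If $|s|\le5d$, then $g$ satisfies the DEC and the SEC strictly.
\item If $|s|>5d$ and $\hat g$ satisfies the DEC, then $g$ satisfies it strictly. The same is true for the SEC.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2$-jets of $g_0$ over $\{|s|\le5d\}$ form a compact set, and they satisfy both conditions strictly by Proposition \ref{P:curvature}.
Since the strict conditions are open, (1) follows.
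The claims about the signature and about $\partial_t$ follow in the same way from the compactness of $\overline{\mathcal W}$.

Now let $|s|>5d$, so that $g$, $\hat g$ and $g_0$ are all $C^0$-close to $\eta$.
Let $\mathcal E$ stand for $G$ or $\Ric$, viewed as a smooth function of the $2$-jet of the metric.
The expression $\mathcal E[\eta+e+h]-\mathcal E[\eta+e]-\mathcal E[\eta+h]$ vanishes when the $2$-jet of $e$ vanishes, and also when that of $h$ vanishes.
Hence it is $O(|e|_2|h|_2)$.
Since also $|(\lambda-1)h|_2\le C\delta|h|_2$, we obtain
\begin{align}\label{eq:split}
\big|\mathcal E[g]-\mathcal E[\hat g]-\mathcal E[g_0]\big|\le C\delta|h|_2,\qquad
|\mathcal E[\hat g]|\le C\delta,\qquad|\mathcal E[g_0]|\le C|h|_2.
\end{align}
Let $X,X'$ be future $g$-causal vectors of Euclidean length one, with $X=X'$ if $\mathcal E=\Ric$.
Adding $C|h|\partial_t$ makes them $\hat g$-causal.
So the energy condition for $\hat g$ and \eqref{eq:split} give
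\begin{align*}
\mathcal E[\hat g](X,X')\ge-C\delta|h|.
\end{align*}
Adding $C\delta\partial_t$ instead makes them $g_0$-causal.
So Propositions \ref{P:curvature} and \ref{P:wall}, together with \eqref{eq:split}, give
\begin{align*}
\mathcal E[g_0](X,X')\ge(c-C\delta)|h|_2.
\end{align*}
Therefore $\mathcal E[g](X,X')\ge(c-C\delta)|h|_2$, which is positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
We parametrize $\gamma$ by future directed proper time $\tau$ and choose an orthonormal frame $E_i$ of its normal bundle.
As $\gamma$ is properly embedded, there is a continuous function $\varepsilon_0>0$ such that $(\tau,y)\mapsto\exp_{\gamma(\tau)}(y^iE_i)$ embeds $\{|y|\le\varepsilon_0(\tau)\}$ as a closed subset of $M$ contained in $\mathcal U$.
In these coordinates
\begin{align*}
\bar g=-d\tau^2+|dy|^2+\bar e,\qquad\bar e(\tau,0)=0.
\end{align*}
Let $K(\tau)\ge1$ be a continuous bound for the first and second derivatives of the components of $\bar e$ on $\{\tau\}\times\{|y|\le\varepsilon_0(\tau)\}$.
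Given a small $\delta'>0$, we choose a smooth function $\varepsilon(\tau)>0$ with
\begin{align}\label{eq:eps}
2\varepsilon\le\varepsilon_0,\qquad K\varepsilon\le\delta',\qquad|\varepsilon'|+|\varepsilon''|+|\varepsilon'''|\le\delta'.
\end{align}
For instance, take $\varepsilon=\sum c_n\varphi_n$, where $\{\varphi_n\}$ is a locally finite partition of unity with compact supports and the $c_n>0$ are sufficiently small.

We introduce coordinates $(t,x)$ by $d\tau=\varepsilon\,dt$ and $y=\varepsilon x$.
Let $\chi(x)$ be a cutoff function with $\chi=0$ for $s\le4d$ and $\chi=1$ for $s\ge5d$.
On $\{|x|\le2\}$ we define
\begin{align}\label{eq:g}
g=-d\tau^2+|dy|^2+\chi\bar e+\varepsilon^2h.
\end{align}
For $s\ge6d$ this equals $\bar g$, so we extend it by $\bar g$ to all of $M$.
For $s\le-6d$ it equals $-d\tau^2+|dy|^2$.
This gives (1) and (2).

It remains to study a point of the wall.
Let $\varepsilon_*$ be the value of $\varepsilon$ at this point, and write
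\begin{align*}
\varepsilon_*^{-2}g=\hat g+\lambda h,\qquad\lambda=\varepsilon^2/\varepsilon_*^2,\qquad\hat g=\varepsilon_*^{-2}(-d\tau^2+|dy|^2+\chi\bar e).
\end{align*}
We have $dy=\varepsilon(dx+\varepsilon'x\,dt)$ and $\partial_t\log\varepsilon=\varepsilon'$.
Moreover, the first and second derivatives of $(\tau,y)$ with respect to $(t,x)$ are $O(\varepsilon)$.
So the components of $\bar e$, viewed as functions of $(t,x)$, are $O(K\varepsilon)$ together with their first two derivatives.
Thus \eqref{eq:eps} implies $|\hat g-\eta|_2+|\lambda-1|_2\le C\delta'$, with $C$ independent of the point, and Lemma \ref{L:perturb} applies for small $\delta'$.
In particular $g$ is Lorentzian, and $\partial_t$ extends the time orientation across the tube.
Finally, $\hat g$ is flat for $s<-5d$ and a constant multiple of $\bar g$ for $s>5d$.
Since constant rescalings preserve the energy conditions, (3) follows.
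\end{proof}

\subsection{Geodesic completeness}

In the presence of closed timelike curves, a geodesic might pass through the time-dependent part of the metric again and again and gain unbounded energy.
We rule this out by using that all the time dependence lies where the field is weak.

\begin{proof}[Proof of Theorem \ref{T:intro}]
We apply the above construction to the world line of $z$ in Minkowski space, with a Fermi--Walker frame.
Then $\eta=-(1+\langle a,y\rangle)^2d\tau^2+|dy|^2$, where the acceleration $a(\tau)$ has compact support.
We may therefore take $\varepsilon_0$ and $\varepsilon$ to be small constants, and \eqref{eq:g} becomes
\begin{align}\label{eq:explicit}
\varepsilon^{-2}g=g_0-\chi\left(2\varepsilon\langle a,x\rangle+\varepsilon^2\langle a,x\rangle^2\right)dt^2.
\end{align}
For small $\varepsilon$ the tube $\mathcal N=\{|y|\le2\varepsilon\}$ lies in $T_R(z)$.
The metric $g$ is not flat, since the DEC is strict in the wall.
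Only completeness remains to be shown.

We split $\mathcal N$ into the core $\mathcal C=\{|x|\le e^{4d}\}$ and the collar $\mathcal A=\{e^{4d}\le|x|\le2\}$.
We measure vectors by the Euclidean norm of the coordinates $(t,x)$ in $\mathcal N$, and by that of the inertial coordinates outside $\mathcal N$.
On $\mathcal N$ the two norms are uniformly equivalent.
Let $\sigma$ be a geodesic, and consider the three regions in turn.

In $\mathcal C$ we have $g=\varepsilon^2g_0$, so $g_0(\dot\sigma,\dot\sigma)$ and $g_0(\dot\sigma,\partial_t)$ are conserved.
The metric $g_0+2Hg_0(\cdot,\partial_t)^2$ is Riemannian and independent of $t$.
Hence $|\dot\sigma|$ changes at most by a fixed factor along any arc in $\mathcal C$.

In $\mathcal A$ we have $\theta=0$.
Since $\xi\le\frac2{25}$ there, \eqref{eq:H} gives $|H-1|+|\nabla H|<10^{-3}$.
By \eqref{eq:explicit}, the geodesic equation implies $|\ddot\sigma|\le10^{-2}|\dot\sigma|^2$ for small $\varepsilon$.
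So both $\dot\sigma/|\dot\sigma|$ and $\log|\dot\sigma|$ change by at most $10^{-2}$ per unit of Euclidean length.
Suppose that the direction of $\dot\sigma$ is nearly null at one point of an arc in $\mathcal A$, so that $|\dot x|\ge0.7|\dot\sigma|$ there.
Over a length of $10$ the position $x$ would then move by at least $6$, which exceeds the diameter of $\{|x|\le2\}$.
Hence the arc extends less than $10$ in either direction.
Along it, $|\dot\sigma|$ changes at most by a factor $2$, we have $|\dot x|\ge0.6|\dot\sigma|$, and
\begin{align}\label{eq:convex}
(|x|^2)''=2|\dot x|^2+2\langle x,\ddot x\rangle\ge(0.72-0.04)|\dot\sigma|^2>0.
\end{align}

Outside $\mathcal N$ geodesics are straight lines.
We claim that a line with nearly null direction meets $\mathcal N$ in a connected set.
Indeed, since $\sup|\dot z|<1$, any two of its points in $\mathcal N$ are joined by a segment of length $O(\varepsilon)$.
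On this segment $|y|=O(\varepsilon)$, and the Christoffel symbols of $\eta$ in the coordinates $(\tau,y)$ are bounded.
As in \eqref{eq:convex}, $|y|^2$ is convex along the segment for small $\varepsilon$, which proves the claim.

Since $g(\dot\sigma,\dot\sigma)$ is constant, the direction of $\dot\sigma$ is nearly null whenever $|\dot\sigma|$ is large.
Suppose that $|\dot\sigma|$ is sufficiently large at some parameter.
By \eqref{eq:convex} and the claim, $\sigma$ afterwards traverses at most five arcs: one outside $\mathcal N$, one in $\mathcal A$, one in $\mathcal C$, one in $\mathcal A$, and one outside $\mathcal N$.
On each of them $|\dot\sigma|$ changes by a bounded factor, so it stays large enough for the above estimates to apply.
Thus $|\dot\sigma|$ is bounded in the forward direction in every case, and likewise in the backward direction.
On bounded parameter intervals $\dot\sigma$ therefore stays in a compact subset of $T\R^4$, and $\sigma$ is complete.
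\end{proof}

\section{Rigidity under the null energy condition}\label{S:rigidity}

Both rigidity theorems are proven by sending a family of null planes through the bubble.
We use the coordinates $u=t-x^1$, $v=t$ and $y=(x^2,x^3)$, in which
\begin{align*}
\eta=-2\,du\,dv+du^2+|dy|^2.
\end{align*}
The level sets of $u$ are null planes generated by $\partial_v$.

Suppose $\Psi(u,v,y)$ is a smooth map into a spacetime which is a local isometry near $\{v=v_0\}$, and whose $v$-lines are affinely parametrized geodesics.
By the Gauss lemma, the pulled back metric satisfies $(\Psi^*g)(\partial_v,\cdot)=-du$. Hence
\begin{align}\label{eq:gauge}
\Psi^*g=-2\,du\,dv+A\,du^2+2W_i\,du\,dy^i+q_{ij}\,dy^idy^j.
\end{align}
When $q_{ij}=\delta_{ij}$, this is a metric of W.~Kundt's class \cite[Chapter 31]{Exact}.
Below, $D\subset\R^2$ denotes a closed disk.

\begin{lemma}\label{L:Kundt}
Consider a metric of the form \eqref{eq:gauge} with $q_{ij}=\delta_{ij}$ on $[u_0,u_1]\times[v_0,v_1]\times D$.
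If it satisfies the NEC and equals $\eta$ near $\{v=v_0\}$ and near $\{y\in\partial D\}$, then it equals $\eta$ everywhere.
\end{lemma}

\begin{proof}
The metric has determinant $-1$, and a direct computation gives
\begin{align*}
\Ric_{vv}=0,\qquad\Ric_{vi}=-\tfrac12\partial_v^2W_i.
\end{align*}
By the NEC, $\Ric(X,X)$ attains its minimum over the null cone at $X=\partial_v$.
As $\partial_{y^i}$ is tangent to the cone there, $\Ric_{vi}=0$.
Since $W$ vanishes near $\{v=v_0\}$, we get $W=0$.
For $W=0$ one finds
\begin{align*}
\Ric_{uv}=-\tfrac12\partial_v^2A,\qquad\Ric_{uu}=\tfrac12A\,\partial_v^2A-\tfrac12\Delta_yA.
\end{align*}
The vector $X=\partial_u+\frac A2\partial_v$ is null, so $0\le\Ric(X,X)=-\frac12\Delta_yA$.
But $A=1$ near $\partial D$, so $\Delta_yA$ integrates to zero over $D$.
Thus $A$ is harmonic in $y$, and $A=1$.
\end{proof}

\subsection{Superluminal bubbles}

For a box $P=[u_0,u_1]\times[v_0,v_1]\times D$, let $\partial'P$ be the union of the faces $\{u=u_1\}$, $\{v=v_0\}$, $\{v=v_1\}$ and $\{y\in\partial D\}$.
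We will repeatedly use that two local isometries on a connected domain coincide if they do so on an open subset.

\begin{lemma}\label{L:extension}
Let $(M^4,g)$ satisfy the NEC, and suppose it is null geodesically complete or globally hyperbolic.
Let $\Phi:(\mathcal O,\eta)\to(M,g)$ be a local isometry on a neighborhood $\mathcal O$ of $\partial'P$.
Then there is a local isometry $\Psi:(P,\eta)\to(M,g)$ which agrees with $\Phi$ near $\partial'P$.
\end{lemma}

\begin{proof}
Let $\Psi(u,\cdot,y)$ be the maximal geodesic which agrees with $\Phi(u,\cdot,y)$ near $v_0$.
Then $\Psi$ is smooth on an open set, and $\Psi=\Phi$ near the faces $\{u=u_1\}$, $\{v=v_0\}$ and $\{y\in\partial D\}$.
We call $c\in[u_0,u_1)$ \emph{good} if $\Psi$ is defined and satisfies $\Psi^*g=\eta$ on $P\cap\{u\ge c\}$.
In that case we also have $\Psi=\Phi$ for $u\ge c$ and $v$ near $v_1$.
All $c$ close to $u_1$ are good, and we have to show that $u_0$ is good.

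Suppose first that all values greater than $c$ are good.
Then $c$ is good by continuity, provided the geodesics $\Psi(c,\cdot,y)$ exist up to $v_1$.
This is clear if $g$ is null complete.
If $g$ is globally hyperbolic, these geodesics are limits of causal curves joining the compact sets $\Phi(P\cap\{v=v_0\})$ and $\Phi(P\cap\{v=v_1\})$.
So they stay in a compact set for $v\le v_1$, and by strong causality they cannot be inextendible there.

Suppose next that $c>u_0$ is good.
Choose $v_2>v_1$ with $[u_0,u_1]\times[v_1,v_2]\times D\subset\mathcal O$.
For $u$ close to $c$, the map $\Psi$ is defined and a local diffeomorphism along $\{u\}\times[v_0,v_2]\times D$.
By \eqref{eq:gauge} this set is a null hypersurface for $\Psi^*g$, with second fundamental form $\II=\frac12\partial_vq$.
We have $\II=0$ at $v_0$, and Raychaudhuri's equation gives
\begin{align}\label{eq:Ray}
\partial_v\tr_q\II=-|\II|_q^2-\Ric(\partial_v,\partial_v)\le0.
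\end{align}
In particular $\tr_q\II\le0$.

On $[v_1,v_2]\times D$ the map $\Psi(u,\cdot,\cdot)$ is $C^1$-close to $\Phi(c,\cdot,\cdot)$.
It therefore lifts through $\Phi$ to a null hypersurface of Minkowski space, which is $C^1$-close to a null plane and coincides with one for $y$ near $\partial D$.
Its section at the time $t=\frac12(v_1+v_2)$ is a graph $x^1=\psi(y)$ over $D$, with $\psi$ constant near $\partial D$.
Every generator crosses this section, and there $\tr_q\II$ is a positive multiple of the mean curvature
\begin{align*}
-\div\frac{\nabla\psi}{\sqrt{1+|\nabla\psi|^2}}.
\end{align*}
This expression is thus nonpositive, and it integrates to zero over $D$.
Hence $\tr_q\II=0$ on the section, and \eqref{eq:Ray} forces $\II=0$ for $v_0\le v\le v_1$.
So $q_{ij}=\delta_{ij}$, and by Lemma \ref{L:Kundt} all values close to $c$ are good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:superluminal}]
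Suppose that $g$ satisfies the NEC. We write $T=T_R(z)$ and show that $g$ is flat.
After a rotation, $z(t_1)-z(t_0)$ points in the positive $x^1$-direction.
By \eqref{eq:outrun} there is $u_0$ such that
\begin{align*}
u<u_0\quad\text{on }T\cap\{t=t_1\},\qquad u>u_0\quad\text{on }T\cap\{t=t_0\}.
\end{align*}
The growth condition on $z$ implies that $u\to-\infty$ on $T$ as $t\to-\infty$.
Therefore
\begin{align}\label{eq:compact}
T\cap\{u\ge c,\ t\le t_1\}\quad\text{is compact for every }c\in\R.
\end{align}
We take $v_1=t_1$ and choose $u_1$, $-v_0$ and $D$ large.
Then $\partial'P$ is disjoint from $T$, and $T\cap\{t=t_0\}$ lies in the interior of $P$.
Applying Lemma \ref{L:extension} to the identity map of $\R^4\setminus T$, we obtain a local isometry $\Psi:(P,\eta)\to(\R^4,g)$.
Every point of $P\setminus T$ can be joined to $\{y\in\partial D\}$ within $P\setminus T$, keeping $u$ and $v$ fixed.
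Hence $\Psi$ is the identity on $P\setminus T$.
For small $\delta>0$, the identity therefore extends to a local isometry
\begin{align*}
\Phi:\big((\R^4\setminus T)\cup\{|t-t_0|<\delta\},\eta\big)\to(\R^4,g).
\end{align*}

By \eqref{eq:compact}, the half-space $\{t\le t_0\}$ is exhausted by boxes $P'$ with $v_1=t_0$ for which $\partial'P'$ lies in the domain of $\Phi$.
Lemma \ref{L:extension} gives a local isometry on each of them.
These maps agree with $\Phi$ near $\{t=t_0\}$, and hence with each other.
After reversing time, the same argument applies to $\{t\ge t_0\}$.
Altogether we obtain a local isometry $(\R^4,\eta)\to(\R^4,g)$.
Since Minkowski space is complete, it is a covering map \cite[Corollary 7.29]{ONeill}.
So $g$ is flat, contrary to the definition of a warp bubble.
\end{proof}

\begin{remark}
The last paragraph also shows that a complete bubble satisfying the NEC cannot be switched on or off: if $g=\eta$ on a time slab, then $g$ is flat.
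In particular, it is necessary that the bubbles in Theorem \ref{T:intro} exist for all time.
This is in line with S.~Hawking's chronology protection theorem \cite{Hawking}.
\end{remark}

\subsection{Closed timelike curves are necessary}

We follow the idea of R.~Penrose, R.~Sorkin and E.~Woolgar \cite{PSW} that a fastest signal gives rise to a null line, i.e. an inextendible achronal null geodesic.
See \cite{CG, PW} for rigidity results based on this idea.
We combine it with G.~Galloway's null splitting theorem, in the form established in \cite[Theorem 4.1 and its proof]{Galloway}.

\begin{theorem}[Galloway]\label{T:Galloway}
Let $\Gamma$ be a null line in a null geodesically complete spacetime satisfying the NEC.
Then the component of $\partial I^+(\Gamma)$ containing $\Gamma$ is a smooth, closed, achronal, totally geodesic null hypersurface.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:chronology}]
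Suppose that there is no closed timelike curve. We write $T=T_R(z)$ and show that $g$ is flat.
Since $\sup|\dot z|<1$, there is $C>0$ such that any two points $p,p'\in\partial T$ with $t(p')\ge t(p)+C$ are joined by a future timelike curve in $\partial T$.
Consequently, a future timelike curve which meets $\partial T$ at time $t$ can afterwards meet $\partial T$ only at times greater than $t-C$.

Fix $c\in\R$.
We claim that there is a closed, totally geodesic null hypersurface $S_c$ which contains the plane $\{u=c\}$ outside a compact set.
Choose $v_0<v_1$ such that $u<c$ on $T\cap\{t\le v_0\}$ and $u>c$ on $T\cap\{t\ge v_1\}$, and set
\begin{align*}
\Pi=\{u=c,\ t\le v_0\},\qquad F=I^+(\Pi),\qquad\mathcal V=\{u\le c,\ t\ge v_1\}.
\end{align*}
Both $\Pi$ and $\mathcal V$ are disjoint from $T$.

Let $p\in F\setminus T$ with $u(p)<c$, and consider a timelike curve from $\Pi$ to $p$.
Outside $T$ both $u$ and $t$ increase along it, so it meets $T$.
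It first does so where $u\ge c$, and hence $t>v_0$.
It last does so where $u<c$, and hence $v_0-C<t<v_1$.
We draw two conclusions:
\begin{enumerate}
\item[(a)] $t(p)>v_0-C$.
\item[(b)] If $p\in\mathcal V$, then there is $p'\in F\cap\mathcal V$ with $t(p')=v_1$ and $u(p')\le u(p)$, lying in a compact set independent of $p$.
\end{enumerate}

Let $c'$ be the infimum of $u$ over $\overline F\cap\mathcal V$.
The generators of $\{u=c\}$ which miss $T$ lie in $\overline F$.
So $c'\le c$, and the infimum is attained if $c'=c$.
If $c'<c$, it is attained by (b).
The ray in direction $\partial_v$ from a minimum point lies in $\overline F$, and by minimality it misses the open set $F$.
Hence it lies in $\partial F$.
It continues to the past within $\partial F$ along a null geodesic which is either past inextendible or reaches $\Pi$, see \cite[Theorem 8.1.6]{Wald}.
In the latter case we continue along the generator of $\Pi$, which also lies in $\partial F$.
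As $\partial F$ is achronal, we obtain a null line $\Gamma\subset\partial F$.

By Theorem \ref{T:Galloway}, $\Gamma$ lies in a closed, totally geodesic null hypersurface $S_c\subset\overline{I^+(\Gamma)}\subset\overline F$.
Near the ray, $S_c$ coincides with the plane $\{u=c'\}$.
Being closed and totally geodesic, it contains the whole unbounded component of $\{u=c'\}\setminus T$.
This component contains points with $t<v_0-C$, so (a) excludes $c'<c$.
The claim follows.

Now let $\Psi(u,\cdot,y)$ be the $g$-geodesic which agrees with the line $v\mapsto(u,v,y)$ for very negative $v$.
By null completeness this defines a smooth map $\Psi:\R^4\to\R^4$.
For $u$ in a bounded interval, $\Psi$ is the identity when $-v$ or $|y|$ is large.
The geodesics $\Psi(c,\cdot,y)$ start tangent to $S_c$ and therefore stay in $S_c$.
Their velocity is null, hence normal to $S_c$, and total geodesy gives
\begin{align*}
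\partial_vq_{ij}=-2g(\partial_v\Psi,\nabla_{y^i}\partial_{y^j}\Psi)=0
\end{align*}
in \eqref{eq:gauge}.
Thus $q_{ij}=\delta_{ij}$. In particular, $\Psi^*g$ is nondegenerate and satisfies the NEC.
Applying Lemma \ref{L:Kundt} on large boxes yields $\Psi^*g=\eta$.
As before, $\Psi$ is a covering map and $g$ is flat, which is a contradiction.
\end{proof}

\end{document}
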